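# Incomparable pairs of cardinals with gap one

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the transfer principles $(\aleph_2,\aleph_1)\to(\aleph_3,\aleph_2)$ and $(\aleph_3,\aleph_2)\to(\aleph_2,\aleph_1)$ can fail together, answering a question of Golshani and Mohsenipour. Their joint failure is equiconsistent with two inaccessible cardinals. From infinitely many inaccessibles we get a model with no transfer between any two of the pairs $(\aleph_{n+1},\aleph_n)$, $1\le n<\omega$.

## Annotated Content

§0 Introduction

[We state the question and the results.]

§1 Reading an order from a tree

[We define sentences $\sigma_j$, each saying that a tree with few nodes detects one particular rearrangement of an increasing tuple.]

§2 Showing one rearrangement and hiding another

[On an inaccessible cardinal we build relations $R_j$, such that $R_j$ detects the $j$-th rearrangement and gives no way to detect the others.]

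§3 The forcing

[We code chosen relations into trees, collapse, and get models of the chosen sentences.]

§4 The other sentences have no model

[We finish the proof and compute the consistency strength.]

## §0 Introduction

A $(\lambda,\mu)$-model is a structure of cardinality $\lambda$ in which a fixed unary predicate $P$ has cardinality $\mu$. The principle $(\lambda,\mu)\to(\lambda',\mu')$ says that every countable first order theory with a $(\lambda,\mu)$-model has a $(\lambda',\mu')$-model.

Vaught proved $(\mu^+,\mu)\to(\aleph_1,\aleph_0)$ for every infinite $\mu$, see [MV]. The converse holds if $\mu^{<\mu}=\mu$ (Chang [Ch]), and for all $\mu$ in $L$ (Jensen [Je]). It fails for $\mu=\aleph_1$ in Mitchell's model without special $\aleph_2$-Aronszajn trees [Mi]. Räsch showed that it can also fail in the presence of such trees, see the account in [FG]. For strong limit singular $\mu$ with a compact cardinal between $\mathrm{cf}(\mu)$ and $\mu$, Shelah [Sh824] found explicit finite configurations witnessing the failure.

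These results compare a pair with $(\aleph_1,\aleph_0)$, so by Vaught's theorem one direction of transfer survives. They leave open the following.

**0.1 Question** (Golshani and Mohsenipour [GM, Question 4.1]). Can $(\aleph_2,\aleph_1)\to(\aleph_3,\aleph_2)$ and $(\aleph_3,\aleph_2)\to(\aleph_2,\aleph_1)$ both fail?

They can. In fact infinitely many sentences can be controlled independently, at all the $\aleph_n$ at once.

**0.2 Theorem.** *There is a recursive sequence of sentences $\sigma_j$, $3\le j<\omega$, with the following property. Assume*

(a) *CH holds, $2\le N\le\omega$ and $\mu_1=\aleph_1$;*

(b) *$\langle\mu_{n+1}:1\le n<N\rangle$ is an increasing sequence of inaccessible cardinals;*

(c) *$S_n\subseteq[3,\omega)$ for $1\le n<N$.*

*Then in some forcing extension, for $1\le n<N$ we have $\mu_{n+1}=\aleph_{n+1}$ and*
$$\sigma_j\text{ has an }(\aleph_{n+1},\aleph_n)\text{-model}\iff j\in S_n .$$

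**0.3 Conclusion.** *1) The joint failure in 0.1 is equiconsistent with the existence of two inaccessible cardinals.*

*2) The statement "$(\aleph_{m+1},\aleph_m)\not\to(\aleph_{n+1},\aleph_n)$ for all distinct $m,n\in[1,\omega)$" is equiconsistent with the existence of infinitely many inaccessible cardinals.*

*3) Relative to one inaccessible, it is consistent that the set of sentences with an $(\aleph_2,\aleph_1)$-model is not arithmetical.*

**0.4 Discussion.** A related coding appears in [Sh824, §1]. There, assuming $2^{<\mu}=\mu$, the ordinals below $\mu^+$ are described by branches of a tree with $\mu$ nodes, and only bounded parts of the descriptions are recorded. This costs $\mu$ colours, and it recovers the order of a finite set up to an exchange of the last two points. We divide the recovery of an order from a tree into separate tasks, one for each rearrangement. As in [Sh824, §2], explicit finite configurations then tell pairs of cardinals apart, though we need no compact cardinals. The main new step is in §2: one task can be made possible without making the others possible.

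Several tools are borrowed. The collapse is Mitchell's [Mi], and 4.2 is a variant of the branch lemmas of [Mi] and [Un]. The coding forcing is of Hechler's kind [He], and the comparison of isomorphic names goes back to Kunen [Ku68]. The colouring of 2.1 is a strong colouring in the tradition of Galvin [Ga], and we force it much as a Souslin tree is forced in [Ku78]. Infinite antichains of permutations are classical, see [Pr]. For control of two cardinal theories by forcing at larger gaps, see [Sh604].

**0.5 Notation.** "Inaccessible" means strongly inaccessible. For sets of ordinals, $A<B$ means that every member of $A$ is below every member of $B$. In forcing, $q\le p$ means that $q$ is stronger.

We use standard facts on projections and strategic closure, see [Cu]. We also use Easton's lemma: if $\lambda$ is regular, $\mathbb P$ is $\lambda$-cc and $\mathbb Q$ is $({<}\lambda)$-closed, then every sequence of fewer than $\lambda$ ordinals in $V^{\mathbb P\times\mathbb Q}$ lies in $V^{\mathbb P}$.

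## §1 Reading an order from a tree

**1.1 Definition.** For $3\le j<\omega$ let
$$E_j=\{u_0,\dots,u_j\}\cup\{1,3,\dots,2j-1\}\cup\{2,2j-2\},$$
where the $u_i$ are new symbols. We order $E_j$ in two ways by placing it on the real line. The integers keep their places. For $<_1$ we put $u_i$ at $2i+\frac32$, and for $<_2$ we put it at $2i-\frac32$.

Let $\Gamma_j$ be the graph on $E_j$ whose edges are the pairs on which $<_1$ and $<_2$ disagree. For $t=1,2$, a map from $E_j$ to a linear order is *$t$-increasing* if it is strictly increasing with respect to $<_t$.

**1.2 Claim.** *1) The two orders on $E_j$ have different first elements.*

*2) If $I\subsetneq E_j$ is convex in both orders, then $|I|\le1$.*

*3) If $\Gamma_j$ is isomorphic to a subgraph of $\Gamma_l$, then $j=l$.*

*Proof.* The edges join $u_i$ to the integers $r\in E_j$ with $|r-2i|\le1$. So $\Gamma_j$ is a tree: it is the path $u_0,1,u_1,3,\dots,2j-1,u_j$, with one extra leaf at $u_1$ and one at $u_{j-1}$. No two leaves have the same neighbour.

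1) The first elements are $1$ and $u_0$.

2) Suppose $|I|\ge2$. A vertex outside $I$ is joined to all of $I$ or to none of it. By connectedness some $v\notin I$ is joined to all of $I$. There are no cycles of length 3 or 4, so the members of $I$ have no other neighbours. Thus they are leaves with the same neighbour, a contradiction.

3) The tree $\Gamma_j$ has exactly two vertices of degree 3, and the path between them has length $2(j-2)$. $\square_{1.2}$

**1.3 Definition.** The vocabulary of $\sigma_j$ consists of $P$, $<$, binary function symbols $F,b,\mathrm{pr}$, and a relation symbol $R$ with places indexed by $E_j$. The sentence says:

(a) $<$ is a linear order, $P$ has no last element, and the three functions take values in $P$;

(b) for every $y$, the function $F(y,-)$ is one-to-one on $\{x:x<y\}$;

(c) $\mathrm{pr}(b(y,i'),i)=b(y,i)$ for every $y$ and all $i\le i'$ in $P$;

(d) if $z$ is 1-increasing, then $R(\langle b(z(e),i):e\in E_j\rangle)$ holds for all large enough $i\in P$;

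(e) if $z$ is 2-increasing, then $R(\langle b(z(e),i):e\in E_j\rangle)$ fails for all large enough $i\in P$.

**1.4 Definition.** Let $\theta\le\mu$ be a limit ordinal and $\mathrm{pr}:\mu\times\theta\to\mu$. A *branch* of $\mathrm{pr}$ is a function $b:\theta\to\mu$ such that $\mathrm{pr}(b(i'),i)=b(i)$ whenever $i\le i'<\theta$.

A *$j$-system for $(\lambda,\mu)$ of height $\theta$* consists of such a function $\mathrm{pr}$, a set $R\subseteq{}^{E_j}\mu$, and branches $b_\xi$ for $\xi<\lambda$, with the following property. For $z:E_j\to\lambda$, the tuple $\langle b_{z(e)}(i):e\in E_j\rangle$ is in $R$ for all large $i$ if $z$ is 1-increasing, and is outside $R$ for all large $i$ if $z$ is 2-increasing.

**1.5 Claim.** *If $\sigma_j$ has a $(\mu^+,\mu)$-model, then there is a $j$-system for $(\mu^+,\mu)$ whose height is an infinite regular cardinal.*

*Proof.* By (b), proper initial segments of the model have size at most $\mu$. So the model contains an increasing sequence of length $\mu^+$. Restrict $b$ to this sequence and to a cofinal subset of $P$ of regular order type, and identify the set $P$ with $\mu$. $\square_{1.5}$

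## §2 Showing one rearrangement and hiding another

In this section $\lambda$ is inaccessible and $\chi$ denotes an infinite cardinal below $\lambda$.

**2.1 Definition.** 1) A *request* is a partial function $g$ on $\lambda$ with $g(\alpha)\in(\alpha+1)\times2$.

2) A *colouring* assigns to each $\alpha<\beta<\lambda$ a value
$$d(\alpha,\beta)=(h(\alpha,\beta),\varepsilon(\alpha,\beta))\in(\alpha+1)\times2 .$$

3) The colouring is *rich* if the following holds for every $\chi$. Let $g_\xi$, $\xi<\lambda$, be requests with pairwise disjoint nonempty domains of size at most $\chi$. Then there is $\delta<\lambda$ such that for every $B\subseteq[\delta,\lambda)$ of size at most $\chi$, some $\xi$ satisfies $\mathrm{dom}(g_\xi)\subseteq\delta$ and
$$d(\alpha,\beta)=g_\xi(\alpha)\qquad\text{for all }\alpha\in\mathrm{dom}(g_\xi),\ \beta\in B .$$

**2.2 Claim.** *If $\lambda$ has a rich colouring, then there are relations $R_j\subseteq{}^{E_j}\lambda$, $3\le j<\omega$, satisfying $(\alpha)$ and $(\beta)$.*

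*$(\alpha)$ $R_j$ contains every 1-increasing map and no 2-increasing map.*

*$(\beta)$ Let $l\ge3$ and let $W\subseteq\lambda$ be unbounded. Let $U$ and $B_\xi$ $(\xi\in W)$ be subsets of $\lambda$ of size at most $\chi$. Assume that the $B_\xi$ have the same order type and that $U<B_\xi<B_\eta$ for $\xi<\eta$. Then there are a 1-increasing $x:E_l\to W$ and a 2-increasing $y:E_l\to W$ such that the bijection*
$$\phi:U\cup\bigcup_{e\in E_l}B_{x(e)}\longrightarrow U\cup\bigcup_{e\in E_l}B_{y(e)},$$
*which fixes $U$ pointwise and maps each $B_{x(e)}$ increasingly onto $B_{y(e)}$, is an isomorphism for every $R_j$ with $j\neq l$.*

*Proof.* Let $s\subseteq\lambda$ have $|E_j|$ elements. A *cut* of $s$ is a partition into nonempty sets $s_0<s_1$ such that $h$ is constant on $s_0\times s_1$. The constant value is necessarily $h(\min s,\max s)$. The cuts together divide $s$ into intervals, which we call *pieces*.

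We orient the pairs $\alpha<\beta$ lying in different pieces in two ways. The orientation $\lhd_1$ is the usual order. The orientation $\lhd_2$ reverses it exactly when $\varepsilon(\alpha,\beta)=1$. For $t=1,2$, let $A_t(s)$ be the set of bijections $z:E_j\to s$ such that for some $r\in\{1,2\}$,
$$z(e)\lhd_r z(e')\quad\text{whenever }e<_te'\text{ and }z(e),z(e')\text{ lie in different pieces.}$$

Only one-to-one maps will belong to $R_j$. For a bijection $z:E_j\to s$ we decide as follows.

- If $A_1(s)\cap A_2(s)=\emptyset$, then $z\in R_j$ iff $z\in A_1(s)$.
- Otherwise, $z\in R_j$ iff $z$ sends the $<_1$-first element of $E_j$ to $\min s$.

A $t$-increasing bijection belongs to $A_t(s)$. This and 1.2(1) give $(\alpha)$.

We turn to $(\beta)$. It is trivial if the $B_\xi$ are empty, so assume they are not.

$\boxdot_1$ After shrinking $W$ we may assume:

(i) the increasing bijection $U\cup B_\xi\to U\cup B_\eta$ is an isomorphism for all the $R_j$, and preserves $d(\alpha,\beta)$ whenever $\alpha\in U$;

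(ii) for some $h^*$ we have $U<\{h^*\}<B_\xi$ for all $\xi\in W$, and $h$ does not take the value $h^*$ on pairs from a single $B_\xi$.

[Why? For (i), there are fewer than $\lambda$ types, because $h(\alpha,\beta)\le\alpha$ and $\lambda$ is inaccessible. For (ii), fix $\chi^+$ ordinals above $U$. The pairs from each $B_\xi$ omit one of these values, and $\lambda$ many $\xi$ omit the same one. Now discard an initial segment of $W$.]

$\boxdot_2$ For every $m\ge1$ and $\epsilon:[m]^2\to2$ there are $\xi_0<\dots<\xi_{m-1}$ in $W$, with $\xi_0$ arbitrarily large, such that $d$ is constantly $(h^*,\epsilon\{i,i'\})$ on $B_{\xi_i}\times B_{\xi_{i'}}$ for $i<i'<m$.

[Why? We use induction on $m$, the case $m=1$ being trivial. Given $\epsilon:[m+1]^2\to2$, choose $\lambda$ pairwise disjoint $m$-tuples which work for its restriction to $[m]^2$, all above a given bound. For each of them form the request with value $(h^*,\epsilon\{i,m\})$ on $B_{\xi_i}$. Take $\delta$ as in 2.1(3), and use for $B$ any $B_\xi$ above $\delta$.]

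Applying $\boxdot_2$ twice, choose a 1-increasing $x$ and a 2-increasing $y$ from $E_l$ to $W$ with the following property. For $e\ne e'$, all pairs between $B_{x(e)}$ and $B_{x(e')}$, and all pairs between $B_{y(e)}$ and $B_{y(e')}$, have colour $(h^*,1)$ if $\{e,e'\}$ is an edge of $\Gamma_l$, and $(h^*,0)$ otherwise.

Fix $j\neq l$ and $s\subseteq\mathrm{dom}(\phi)$ of size $|E_j|$, and let $s'=\phi[s]$. We show that $z\in R_j\Leftrightarrow\phi\circ z\in R_j$ for all bijections $z:E_j\to s$. Call the sets $B_{x(e)}$ *blocks*.

**Case 1:** $s$ meets at most one block.

Use $\boxdot_1$(i).

**Case 2:** $s$ meets at least two blocks, and meets $U$.

Then $h(\min s,\max s)\le\min s<h^*$, whereas $h(\min(s\setminus U),\max s)=h^*$. So the lower part of every cut of $s$ is included in $U$. The same holds for $s'$. By $\boxdot_1$(i), $\phi$ matches the cuts, the pieces and the two orientations of $s$ with those of $s'$. It also fixes $\min s$. Hence the definition of $R_j$ gives the same answer on both sides.

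**Case 3:** $s$ meets at least two blocks, and is disjoint from $U$.

Now $h(\min s,\max s)=h^*$. By $\boxdot_1$(ii), the pieces of $s$ are exactly its nonempty intersections with the blocks, and similarly for $s'$. Label the pieces by the corresponding members of $E_l$. On $s$, the orientations $\lhd_1,\lhd_2$ order the pieces by $<_1,<_2$ respectively. On $s'$ they order them by $<_2,<_1$ respectively. Hence $\phi$ carries $A_t(s)$ onto $A_t(s')$ for $t=1,2$, and it suffices to prove that $A_1(s)\cap A_2(s)=\emptyset$.

Suppose $z$ belongs to both. The preimage under $z$ of a piece is a proper subset of $E_j$ which is convex in both orders. By 1.2(2), all pieces are singletons. So $z$ induces an injection $E_j\to E_l$ which takes $<_1$ to $<_r$ and $<_2$ to $<_{r'}$, for some $r,r'\in\{1,2\}$. The two orders on $E_j$ differ, so $r\ne r'$. Then the injection embeds $\Gamma_j$ into $\Gamma_l$, contradicting 1.2(3). $\square_{2.2}$

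**2.3 Claim.** *1) There is a forcing of size $\lambda$, strategically closed for games of length $\lambda$, which adds a rich colouring of $\lambda$.*

*2) In proving 0.2 we may assume that each $\mu_{n+1}$ has a rich colouring.*

*Proof.* 1) A condition is a sequence $c=\langle d_\beta:\beta\le\gamma^c\rangle$, where $\gamma^c<\lambda$, each $d_\beta$ is a request with domain $\beta$, and

$(*)$ if $\delta\le\beta\le\gamma^c$ and $\delta$ is an infinite cardinal, then $d_\beta\restriction\delta$ and $d_\delta$ differ in fewer than $\delta$ places.

The order is end extension. Call $d_{\gamma^c}$ the *top row* of $c$.

$\boxdot_1$ Let $c'\le c$, and let $g$ be a request with $\mathrm{dom}(g)\subseteq[\gamma^c,\gamma^{c'})$ and $|g|\le|\gamma^c|$. Then $c'$ can be extended by one row which includes both $g$ and the top row of $c$.

[Why? Overwrite the top row of $c'$ by these two functions, and add any value at $\gamma^{c'}$. For $\delta\le\gamma^c$, clause $(*)$ is inherited from $c$. For a cardinal $\delta>\gamma^c$, we made fewer than $\delta$ changes.]

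$\boxdot_2$ Suppose a strictly decreasing sequence of conditions has limit length less than $\lambda$, and its top rows increase under inclusion. Then its union, followed by the union of the top rows, is a condition.

[Why? For $\delta$ below the new height, $(*)$ is inherited. At the new height it is trivial.]

Keeping one's own top rows increasing is therefore a winning strategy. In particular $\lambda$ stays inaccessible. In the extension let $d(\alpha,\beta)=d_\beta(\alpha)$.

Suppose $c_0$ forces that $\langle\dot g_\xi:\xi<\lambda\rangle$ and $\chi$ are as in 2.1(3). We may assume $\gamma^{c_0}\ge\chi$. Choose $c_i$, of height $\gamma_i$, by induction on $i<\lambda$. At limits use $\boxdot_2$. Given $c_i$, first extend it to decide some $\dot g_\xi$ as a request $g^i$ whose domain lies between $\gamma_i$ and the new height. This is possible as the domains are disjoint. Then use $\boxdot_1$ to get $c_{i+1}$, whose top row includes $g^i$ and the top row of $c_i$.

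Choose a cardinal $\delta$ of cofinality $\chi^+$ with $\gamma_\delta=\delta$. We check that $c_\delta$ forces $\delta$ to be as required. If $B\subseteq[\delta,\lambda)$ has size at most $\chi$, then fewer than $\delta$ ordinals $\alpha<\delta$ satisfy $d_\beta(\alpha)\ne d_\delta(\alpha)$ for some $\beta\in B$. One of the disjoint sets $\mathrm{dom}(g^i)$, $i<\delta$, avoids all of them, and $g^i\subseteq d_\delta$.

2) Iterate these forcings in increasing order, with full support. The part before $\mu_{n+1}$ has size less than $\mu_{n+1}$, and the part after it adds no sequences of length $\mu_{n+1}$. So CH, inaccessibility and richness are preserved. $\square_{2.3}$

## §3 The forcing

**3.1 Hypothesis.** The assumptions of 0.2 hold, each $\mu_{n+1}$ has a rich colouring, and $n$ ranges over $[1,N)$. Let $\nu=\sup_n\mu_{n+1}$. Let $\mathfrak C_n=(\mu_{n+1},R_j)_{j\in S_n}$, with the relations given by 2.2.

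Since $\mu_n^{<\mu_n}=\mu_n>\aleph_0$, we can fix a structure $\mathfrak U_n$ in the vocabulary of $\mathfrak C_n$, with universe $\mu_n$, having the *extension property*: for every structure of size less than $\mu_n$, each embedding of a substructure (possibly empty) into $\mathfrak U_n$ extends to an embedding of the whole.

**3.2 Definition.** 1) A condition $k\in\mathbb K_n$ consists of a set $w^k\in[\mu_{n+1}]^{<\mu_n}$, a *height* $\delta^k<\mu_n$, and a function $k:w^k\times\delta^k\to\mu_n$. Let $k'\le k$ if

(a) $w^{k'}\supseteq w^k$, $\delta^{k'}\ge\delta^k$ and $k'\supseteq k$;

(b) for $\delta^k\le i<\delta^{k'}$, the map $\alpha\mapsto k'(\alpha,i)$ embeds $\mathfrak C_n\restriction w^k$ into $\mathfrak U_n$.

2) For $Y\subseteq\nu$, let $\mathbb A_Y$ consist of the finite partial functions from $Y\times\omega$ to $2$. It adds Cohen reals $c_\gamma$ for $\gamma\in Y$.

3) A *term at* $\alpha\in[\mu_n,\mu_{n+1})$ is an $\mathbb A_\alpha$-name for a function from an ordinal less than $\mu_n$ into $\alpha$. We identify terms which are forced to be equal, so there are fewer than $\mu_{n+1}$ terms at $\alpha$.

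4) A condition in $\mathbb P$ is a triple $(a,f,k)$ such that

(a) $a\in\mathbb A_\nu$ and $k=\langle k_n\rangle_n\in\prod_n\mathbb K_n$;

(b) $f$ assigns a term at $\alpha$ to each $\alpha\in[\mu_1,\nu)$;

(c) the set $\mathrm{supp}(f)$ of places where this term is not $\check\emptyset$ meets each $[\mu_n,\mu_{n+1})$ in fewer than $\mu_n$ points.

Let $(a',f',k')\le(a,f,k)$ if $a'\supseteq a$, $k'\le k$ coordinatewise, and $a'\restriction(\alpha\times\omega)\Vdash f'(\alpha)\supseteq f(\alpha)$ for every $\alpha$.

5) We say that $(f',k')$ *purely extends* $(f,k)$ if $(\emptyset,f',k')\le(\emptyset,f,k)$, and similarly for restrictions to some of the coordinates.

**3.3 Observation.** 1) $\mathbb K_n$ is $({<}\mu_n)$-closed, by taking unions. If finitely many conditions have the same height and agree where they overlap, their union extends each of them.

2) Pure extension is $\sigma$-closed. On the terms at ordinals $\ge\mu_n$ together with the $\mathbb K_m$ for $m\ge n$, it is $({<}\mu_n)$-closed.

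3) (Mixing.) If $(a',f',k')\le(a,f,k)$, then $(a',f',k')$ is equivalent to some $(a',f'',k')$ where $(f'',k')$ purely extends $(f,k)$. Indeed, let $f''(\alpha)$ name $f'(\alpha)$ if $a'\restriction(\alpha\times\omega)$ is in the generic filter, and $f(\alpha)$ otherwise.

**3.4 Definition.** When $n$ is fixed we write $\mu=\mu_n$ and $\lambda=\mu_{n+1}$.

Let $\mathbb P^-$ be the part of $\mathbb P$ using all of $\mathbb A_\nu$, the terms below $\lambda$, and the $\mathbb K_m$ for $m\le n$. Let $\mathbb Q$ consist of the remaining coordinates, ordered by pure extension. The *support* of $(a,f,k)\in\mathbb P^-$ is the union of $\mathrm{supp}(f)$, $w^{k_n}$, and the set of indices of the Cohen reals mentioned by $a$.

**3.5 Claim.** *1) $\mathbb P^-$ is $\lambda$-cc, $\mathbb Q$ is $({<}\lambda)$-closed, and $\mathbb P$ is a projection of $\mathbb P^-\times\mathbb Q$.*

*2) Every $\omega$-sequence of ordinals in $V^{\mathbb P^-\times\mathbb Q}$ lies in $V^{\mathbb A_\nu}$.*

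*3) In $V^{\mathbb P}$ we have $\mu_1=\aleph_1$ and $\mu_{n+1}=\aleph_{n+1}$ for every $n$.*

*4) In $V^{\mathbb P}$, if $j\in S_n$ then $\sigma_j$ has an $(\aleph_{n+1},\aleph_n)$-model.*

*Proof.* 1) Among $\lambda$ conditions of $\mathbb P^-$, there are $\lambda$ whose supports form a $\Delta$-system. As $\lambda$ is inaccessible, two of them agree on the root, on $\langle k_m:m<n\rangle$ and on the height of $k_n$. These two are compatible. The other assertions follow from 3.3(2) and 3.3(3).

2) By mixing, $\mathbb P^-\times\mathbb Q$ is a projection of the product of $\mathbb A_\nu$ with a $\sigma$-closed forcing, and the projection keeps the first coordinate. Apply Easton's lemma.

3) By parts (1), (2) and Easton's lemma, $\mu_1$ and all the $\mu_{n+1}$ remain regular. By density, the terms at $\alpha\in[\mu_n,\mu_{n+1})$ add a map from $\mu_n$ onto $\alpha$.

4) By density, $\mathbb K_n$ adds a function $K:\lambda\times\mu\to\mu$. Each proper initial segment of each $K(\alpha,-)$ is in $V$. For every finite $s\subseteq\lambda$, the map $K(-,i)$ embeds $\mathfrak C_n\restriction s$ into $\mathfrak U_n$ for all large $i<\mu$.

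Take universe $\lambda$ with its usual order, and $P=\mu$. Code $({}^{<\mu}\mu)^V$ by members of $\mu$, and let $b(\alpha,i)$ code $K(\alpha,-)\restriction(i+1)$. Let $\mathrm{pr}(-,i)$ cut a coded sequence to length $i+1$. Let $R$ hold of a tuple of coded sequences iff their last entries satisfy $R_j$ in $\mathfrak U_n$. A suitable $F$ exists since $\lambda=\mu^+$. Clauses (d) and (e) of 1.3 follow from 2.2$(\alpha)$. $\square_{3.5}$

## §4 The other sentences have no model

Fix $n$, and use the notation of 3.4.

**4.1 Claim.** *Let $l\in[3,\omega)\setminus S_n$, and let $\theta\le\mu$ be an infinite regular cardinal of $V$. Then in $V^{\mathbb P^-\times\mathbb Q}$ there is no $l$-system for $(\lambda,\mu)$ of height $\theta$.*

We first describe the suborders in which the branches will be found. For $\mu\le\beta<\lambda$ and $\beta\subseteq Z\subseteq\nu$, let $\mathbb P(\beta,Z)$ consist of the conditions $(a,f,k)\in\mathbb P^-$ with support included in $Z$ and $\mathrm{supp}(f)\subseteq\beta$. Each $p\in\mathbb P^-$ has an obvious restriction to $\mathbb P(\beta,Z)$, in which the height of $k_n$ is unchanged.

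$\circledast_1$ Every extension in $\mathbb P(\beta,Z)$ of the restriction of $p$ is compatible with $p$. Hence $\mathbb P(\beta,Z)$ is a complete suborder of $\mathbb P^-$.

[Why? Only the coordinate $\mathbb K_n$ needs comment. Let $k\in\mathbb K_n$, and let $k'$ extend its restriction, with $w^{k'}\subseteq Z$. For $\delta^k\le i<\delta^{k'}$, use the extension property to extend the embedding $k'(-,i)$ from $w^k\cap Z$ to $w^k$. These values, together with $k$ and $k'$, give a common extension.]

$\circledast_2$ $\mathbb P(\beta,Z)$ is the product of a forcing $\mathbb S_\beta$ of size less than $\lambda$, the forcing $\mathbb A_{Z\setminus\beta}$, and $\{k\in\mathbb K_n:w^k\subseteq Z\}$. It is $\chi^+$-cc whenever $\chi\ge\mu+|\mathbb S_\beta|$.

[Why? Let $\mathbb S_\beta$ consist of the Cohen coordinates and terms below $\beta$, together with the $\mathbb K_m$ for $m<n$. The product of the other two factors is $\mu^+$-cc, by $\mu^{<\mu}=\mu$, the $\Delta$-system lemma and 3.3(1).]

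$\circledast_3$ A bijection $Z\to Z'$ which fixes $\beta$ pointwise and restricts to an isomorphism from $\mathfrak C_n\restriction(Z\cap\lambda)$ onto $\mathfrak C_n\restriction(Z'\cap\lambda)$ induces an isomorphism $\mathbb P(\beta,Z)\to\mathbb P(\beta,Z')$.

[Why? Use $\circledast_2$. The definition of $\mathbb K_n$ refers to the relations of $\mathfrak C_n$, but not to the order of $\lambda$.]

**4.2 Subclaim.** *Let $\mu\le\beta_0<\lambda$, $Z_0\subseteq\nu$, $Z_0\cap\lambda=\beta_0$ and $\beta=\beta_0+\omega_1$. Let $\dot{\mathrm{pr}}$ be a $\mathbb P(\beta_0,Z_0)$-name for a function $\mu\times\theta\to\mu$. Then every branch of $\dot{\mathrm{pr}}$ in $V^{\mathbb P^-\times\mathbb Q}$ lies in $V^{\mathbb P(\beta,\nu)}$.*

*Proof.* For $\theta=\omega$ use 3.5(2), so assume $\theta>\omega$. By Easton's lemma every branch lies in $V^{\mathbb P^-}$. In this proof we write conditions of $\mathbb P^-$ as $(a,g,f)$, where $(a,g)\in\mathbb P(\beta,\nu)$, $a$ is the Cohen part, and $f$ consists of the terms in $[\beta,\lambda)$. Suppose that $(a^*,g^*,f^*)$ forces $\dot b$ to be a branch outside $V^{\mathbb P(\beta,\nu)}$.

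$\boxdot_1$ Let $(a,g,f_0)$ and $(a,g,f_1)$ extend $(a^*,g^*,f^*)$. Then there are $a'\supseteq a$, pure extensions $g',f_0',f_1'$ of $g,f_0,f_1$, and $i<\theta$, such that $(a',g',f_0')$ and $(a',g',f_1')$ force different values on $\dot b(i)$.

[Why? First, there are two extensions of $(a,g,f_0)$, with the same first two coordinates, which force different values on some $\dot b(i)$. Otherwise $(a,g,f_0)$ would force that $\dot b$ can be computed from the generic filter $H$ on $\mathbb P(\beta,\nu)$: its value at $i$ would be the unique value forced by an extension of $(a,g,f_0)$ whose restriction is in $H$.

Now attach $f_1$ to these first two coordinates and extend to decide $\dot b(i)$. The value differs from one of the two already found. Use the strengthened first two coordinates in both conditions, and apply mixing.]

$\boxdot_2$ If $g,f$ purely extend $g^*,f^*$, then there are a pure extension $g'$ of $g$, pure extensions $f_0,f_1$ of $f$, and an antichain $I\subseteq\mathbb A_\nu$, maximal below $a^*$, with the following property. For each $a\in I$, the conditions $(a,g',f_0)$ and $(a,g',f_1)$ force different values on $\dot b(i)$ for some $i$.

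[Why? Start with $f_0=f_1=f$ and apply $\boxdot_1$ repeatedly, each time to an $a\supseteq a^*$ incompatible with the Cohen parts obtained so far. Take pure lower bounds at limit stages. Since $\mathbb A_\nu$ is ccc, the process stops at a countable stage.]

Apply $\boxdot_2$ once for each $\eta\in{}^{<\omega}2$, in order of length, starting from $f_\emptyset=f^*$ and keeping the middle coordinates decreasing. We get $f_\eta$, antichains $I_\eta$, and a pure lower bound $g_\infty$ of the middle coordinates. For each $\eta$ and $a\in I_\eta$ there are $i(\eta,a)<\theta$ and distinct values $v_0(\eta,a),v_1(\eta,a)$ such that
$$(a,g_\infty,f_{\eta^\frown t})\Vdash\dot b(i(\eta,a))=v_t(\eta,a)\qquad(t=0,1).$$

There are only countably many pairs $(\eta,a)$. Choose $i^*<\theta$ above all the $i(\eta,a)$. Choose $\gamma\in[\beta_0,\beta)$ such that no member of any $I_\eta$ mentions $c_\gamma$. For $\alpha\in[\beta,\lambda)$ let $f_\infty(\alpha)$ name
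$$\bigcup_{m<\omega}f_{c_\gamma\restriction m}(\alpha).$$
This is a term at $\alpha$ because $\gamma<\alpha$, and $f_\infty$ has support of size less than $\mu$.

Let $G$ be generic and contain $(a^*,g_\infty,f_\infty)$. Then $(a^*,g_\infty,f_{c_\gamma\restriction m})\in G$ for every $m$. We can recover $c_\gamma$ recursively from the single ordinal $b(i^*)$. Given $\eta=c_\gamma\restriction m$, find the member $a$ of $I_\eta$ in the generic filter. Then $c_\gamma(m)$ is the unique $t$ with
$$\mathrm{pr}(b(i^*),i(\eta,a))=v_t(\eta,a).$$
This recursion can be carried out in $V^{\mathbb P(\beta_0,\nu\setminus\{\gamma\})}$. But by $\circledast_2$, the real $c_\gamma$ is Cohen generic over that model, a contradiction. $\square_{4.2}$

*Proof of 4.1.* Suppose that $(p^*,q^*)$ forces $\dot{\mathrm{pr}},\dot R,\langle\dot b_\xi:\xi<\lambda\rangle$ to be such a system.

By Easton's lemma and the chain condition, after extending $(p^*,q^*)$ we may assume that $\dot{\mathrm{pr}}$ and $\dot R$ are $\mathbb P(\beta_0,Z_0)$-names, where $\mu\le\beta_0<\lambda$, $|Z_0|<\lambda$ and $Z_0\cap\lambda=\beta_0$. Put $\beta=\beta_0+\omega_1$ and $\chi=|\beta|+|Z_0|+|\mathbb S_\beta|<\lambda$.

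By induction on $\xi<\lambda$ choose $(p_\xi,q_\xi)\le(p^*,q^*)$ and a nice $\mathbb P(\beta,\nu)$-name $\tau_\xi$, such that the $q_\xi$ decrease and
$$(p_\xi,q_\xi)\Vdash\dot b_\xi=\tau_\xi .$$
This is possible by 4.2 and the closure of $\mathbb Q$. By $\circledast_2$ there is a set $Z_\xi\supseteq\beta\cup Z_0$ of size at most $\chi$ which includes the support of $p_\xi$ and for which $\tau_\xi$ is a $\mathbb P(\beta,Z_\xi)$-name. Let $\bar p_\xi$ be the restriction of $p_\xi$ to $\mathbb P(\beta,Z_\xi)$.

Since $\lambda$ is inaccessible, there is an unbounded $W\subseteq\lambda$ such that:

(i) the $Z_\xi$, $\xi\in W$, form a $\Delta$-system with root $Z^*$;

(ii) setting $U=Z^*\cap\lambda$ and $B_\xi=(Z_\xi\setminus Z^*)\cap\lambda$, we have $U<B_\xi<B_\eta$ for $\xi<\eta$ in $W$;

(iii) the $p_\xi$, $\xi\in W$, agree on $Z^*$, on the coordinates $\mathbb K_m$ for $m<n$, and on the height in $\mathbb K_n$;

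(iv) for $\xi,\eta\in W$ there is an increasing bijection $\phi_{\xi,\eta}:Z_\xi\to Z_\eta$, and it fixes $Z^*$ pointwise and carries $B_\xi,\bar p_\xi,\tau_\xi$ to $B_\eta,\bar p_\eta,\tau_\eta$.

Take $x,y:E_l\to W$ from 2.2$(\beta)$. Let $Z_x=\bigcup_eZ_{x(e)}$. By (i), (iii) and 3.3(1), the conditions $p_{x(e)}$ can be put together to form a common extension $p_x$. Its restriction $\bar p_x$ to $\mathbb P(\beta,Z_x)$ is obtained by putting together the $\bar p_{x(e)}$. Define $Z_y,p_y,\bar p_y$ likewise. Let $q=q_\zeta$ for some $\zeta$ above the ranges of $x$ and $y$.

As $x$ is 1-increasing, $(p_x,q)$ forces
$$(*)_x\qquad\langle\tau_{x(e)}(i):e\in E_l\rangle\in\dot R\ \text{ for all large }i<\theta .$$
This is an absolute statement about $\mathbb P(\beta,Z_x)$-names. By $\circledast_1$, the condition $\bar p_x$ forces it in $\mathbb P(\beta,Z_x)$. As $y$ is 2-increasing, the same reasoning shows that $\bar p_y$ forces the negation of $(*)_y$ in $\mathbb P(\beta,Z_y)$.

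Let $\phi=\bigcup_e\phi_{x(e),y(e)}$. Since $l\notin S_n$, clause 2.2$(\beta)$ shows that $\phi$ restricts to an isomorphism from $\mathfrak C_n\restriction(Z_x\cap\lambda)$ onto $\mathfrak C_n\restriction(Z_y\cap\lambda)$. By $\circledast_3$ it induces an isomorphism $\mathbb P(\beta,Z_x)\to\mathbb P(\beta,Z_y)$. This isomorphism fixes $\dot R$, takes $\bar p_x$ to $\bar p_y$, and takes each $\tau_{x(e)}$ to $\tau_{y(e)}$. So $\bar p_y$ forces $(*)_y$, a contradiction. $\square_{4.1}$

*Proof of 0.2.* Use 2.3(2) and then force with $\mathbb P$. By 3.5 the cardinals are as required, and $\sigma_j$ has an $(\aleph_{n+1},\aleph_n)$-model for $j\in S_n$.

Suppose that $\sigma_l$ has such a model for some $l\notin S_n$. By 1.5, $V^{\mathbb P}$ contains an $l$-system for $(\mu_{n+1},\mu_n)$ whose height is regular there, hence regular in $V$. It remains an $l$-system in the further extension $V^{\mathbb P^-\times\mathbb Q}$, contradicting 4.1. $\square_{0.2}$

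For the lower bounds we include the following standard argument.

**4.3 Observation.** *If $\mu$ is regular and uncountable, and $(\kappa^+,\kappa)\not\to(\mu^+,\mu)$ for some infinite $\kappa$, then $\mu^+$ is inaccessible in $L$.*

*Proof.* Otherwise $\mu^+=(\rho^+)^L$ for some ordinal $\rho$ of cardinality $\mu$. Let $T$ be a countable theory with a $(\kappa^+,\kappa)$-model, and let $A\subseteq\mu$ code $T$ and a well ordering of $\mu$ of type $\rho$. Then $L[A]$ computes $\mu^+$ correctly, and by condensation it satisfies $\mu^{<\mu}=\mu$.

By Vaught's theorem [MV], $T$ has an $(\aleph_1,\aleph_0)$-model. This is equivalent to $T$ having models $M\prec M'$, $M\ne M'$, with the same infinite interpretation of $P$. That is the consistency of a theory recursive in $T$, so it holds in $L[A]$. Chang's theorem in $L[A]$ now gives a $(\mu^+,\mu)$-model of $T$, which is also one in $V$. So the transfer holds, a contradiction. $\square_{4.3}$

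*Proof of 0.3.* Passing to $L$, we may assume CH. Apply 0.2 with $S_n=\{n+2\}$, taking $N=3$ for part (1) and $N=\omega$ for part (2). For $m\ne n$, the sentence $\sigma_{m+2}$ witnesses $(\aleph_{m+1},\aleph_m)\not\to(\aleph_{n+1},\aleph_n)$. The converses follow from 4.3. For part (3), take $N=2$ and a set $S_1$ which is not arithmetical. $\square_{0.3}$
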